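\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{rmr}[thr]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lM}{\mathcal M}
\newcommand{\lP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[The fermionic formula for quiver varieties]
{A short proof of the fermionic formula for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

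\begin{abstract}
We give a short proof of Mozgovoy's theorem expressing the Poincar\'e
polynomials of quiver varieties through fermionic forms, and of its ADE
case, the Verma module version of Lusztig's fermionic conjecture. The
fermionic sum is split term by term by the $q$-binomial theorem, and the
geometry is reduced to linear algebra on the zero fibre of the moment map.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite quiver $\Ga$ without loops. We write $I$ for its set of
vertices and $h'$, $h''$ for the source and target of an arrow $h$. The
Kac--Moody algebra $\mathfrak g$ of $\Ga$ has root lattice $Q=\Z^I$, weight
lattice $P$ and standard symmetric form $(-,-)$. Put $Q_+=\N^I$, and let
$P_+$ be the set of dominant weights. The coordinates of $\al\in Q$ and
$\nu\in P$ are given by $\al=\sum\al^i\al_i$ and $\nu_i=(\nu,\al_i)$, where
$\al_i$ are the simple roots. Put
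$$T(\al)=\tfrac12(\al,\al)=\sum_{i\in I}(\al^i)^2-\sum_{h\in\Ga}\al^{h'}\al^{h''},
\qquad d(\al,\nu)=(\nu,\al)-T(\al).$$
For $n\in\Z$ and $m\in\N$, let
$$[n,m]=\prod_{k=1}^m\frac{1-q^{n+k}}{1-q^k},\qquad
[\infty,m]=\prod_{k=1}^m\frac1{1-q^k},$$
and for $\nu\in P$, $\al\in Q_+$, let $[\nu,\al]=\prod_i[\nu_i,\al^i]$ and
$[\infty,\al]=\prod_i[\infty,\al^i]$. Generating functions are power series
in variables $x_i$, $i\in I$, with $x^\al=\prod_i x_i^{\al^i}$. A bar over a
function denotes the substitution $q\mapsto q^{-1}$.

We view an $I$-tuple of partitions $\tau\in\lP^I$ as an eventually zero
sequence $\tau_1\ge\tau_2\ge\cdots$ in $Q_+$, with sum $|\tau|$. The
unrestricted fermionic forms $n(\nu,\la,q)$ of \cite{HKOTY} are the
coefficients of the series
\begin{align*}
n(\nu,q)&=\sum_{\la\in P}n(\nu,\la,q)\,x^{\nu-\la}\\
&=\sum_{\tau\in\lP^I}x^{|\tau|}q^{-(\nu,\tau_1)}\prod_{k\ge1}q^{T(\tau_k)}
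[\nu-\tau_1-\dots-\tau_k,\tau_k-\tau_{k+1}].
\end{align*}
For $\al\in Q_+$ and $\nu\in P_+$, let $\lM(\al,\nu)$ be Nakajima's quiver
variety (Section~\ref{sec:quiver}). Write
$P(X,q)=\sum_i\dim H^i_c(X,\C)\,q^{i/2}$ for a complex variety $X$. Our aim is
a simple proof of the following result of Mozgovoy \cite[Theorem 1.1]{Moz}.

\begin{thr}[Fermionic Lusztig conjecture]\label{thr1}
Let $\Ga$ be of type ADE, let $\nu\in P_+$, and denote by $M(\la)$ the Verma
module of $\mathfrak g$ with highest weight $\la$. Then
$$\sum_{\al\in Q_+}q^{-d(\al,\nu)}P(\lM(\al,\nu),q)\,e^{\nu-\al}
=\sum_{\la\in P}n(\nu,\la,q^{-1})\ch M(\la).$$
\end{thr}

Lusztig \cite{Lus} stated his conjecture with restricted fermionic forms and
irreducible characters. Kodera and Naoi \cite{KN} deduced that version from
their study of Weyl modules together with \cite{AK,DK1}. The equality of the
two kinds of fermionic forms for dominant $\la$ was proved by Di~Francesco and
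Kedem \cite{DK2} with quantum cluster algebras. We neither use nor reprove
these results.

We also prove Mozgovoy's formula for an arbitrary $\Ga$
\cite[Theorem 1.2]{Moz}. To state it, put
$$w(\tau)=\prod_{k\ge1}q^{T(\tau_k)}[\infty,\tau_k-\tau_{k+1}],\qquad
r(\nu,q)=\sum_{\tau\in\lP^I}q^{(\nu,\tau_1)}\,\ov{w(\tau)}\,x^{|\tau|}.$$

\begin{thr}\label{thr2}
Let $\Ga$ be any finite quiver without loops and let $\nu\in P_+$. Then
$$\sum_{\al\in Q_+}q^{-d(\al,\nu)}P(\lM(\al,\nu),q)\,x^\al
=\frac{n(\nu,q^{-1})}{r(0,q)\,r(0,q^{-1})}.$$
\end{thr}

As in \cite{Moz}, the theorems come from three identities:
\begin{gather}
\sum_{\al\in Q_+}q^{-d(\al,\nu)}P(\lM(\al,\nu),q)\,x^\al
=\frac{r(\nu,q)}{r(0,q)},\label{eq:hausel}\\
n(\nu,q)=r(\nu,q^{-1})\,r(0,q),\label{eq:factor}\\
r(0,q)\,r(0,q^{-1})=\prod_{\be\in\Delta_+}(1-x^\be)\qquad\text{in type ADE},
\label{eq:ade}
\end{gather}
where $\Delta_+$ is the set of positive roots. We prove all three, each by a
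simpler route.

Identity \eqref{eq:hausel} is Hausel's formula \cite{Hau1}. The proofs in
\cite{Hau2,Moz,Wyss} pass to a generic fibre of the moment map, so they need a
theorem comparing it with the zero fibre. They then count the generic fibre,
either by an arithmetic or motivic Fourier transform, or by the theorems of
Crawley-Boevey--Van den Bergh \cite{CBV} and Hua \cite{Hua}. We stay on the
zero fibre and over $\C$, where three lemmas of linear algebra suffice. There
are no deformations, Fourier transforms, finite fields or Kac polynomials.

Identity \eqref{eq:factor} is the combinatorial core of \cite{Moz}. It is
obtained there by adding a second set of variables, characterizing the refined
series by a recursion of Kleber type, and checking this recursion for a product
by a computation with operators. We observe that the identity is already
visible on a single summand: one expands the $q$-binomial coefficients, and the
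cross terms in the exponent cancel (Proposition~\ref{prp:term}). We have not
seen this argument elsewhere.

Identity \eqref{eq:ade} is derived in \cite{Moz} from Hua's formula and Kac's
theorem, in the language of $\la$-rings. Here it is read off from the proof of
\eqref{eq:hausel}, using Gabriel's theorem.

The individual devices in our proof of \eqref{eq:hausel} are known, and
Remark~\ref{rmr:credit} gives their sources. Besides Gabriel's theorem we quote
only general facts: the $q$-binomial theorem, basic properties of virtual
Poincar\'e polynomials and special groups, the construction of quiver
varieties, and a standard purity criterion. They are stated in
Sections~\ref{sec:binom}--\ref{sec:quiver}. Sections~\ref{sec:hausel},
\ref{sec:comb} and~\ref{sec:ade} prove \eqref{eq:hausel}, \eqref{eq:factor}
and \eqref{eq:ade} respectively, and deduce the two theorems.

\section{$q$-binomial coefficients}\label{sec:binom}

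\begin{lmm}\label{lmm:binom}
For $n\in\Z$ and $m\in\N$,
$$[n,m]=\sum_{a+b=m}q^{nb}\,[\infty,a]\,\ov{[\infty,b]}.$$
\end{lmm}

\begin{proof}
The finite $q$-binomial theorem \cite[(3.3.6)]{And} reads
$$\prod_{k=1}^m(1-tq^k)=\sum_{a+b=m}\frac{[\infty,a][\infty,b]}{[\infty,m]}
(-1)^bq^{b(b+1)/2}\,t^b.$$
Put $t=q^n$ and use $\ov{[\infty,b]}=(-1)^bq^{b(b+1)/2}[\infty,b]$.
\end{proof}

\section{Virtual Poincar\'e polynomials}\label{sec:virtual}

All varieties are complex and reduced, and may be reducible. The weight
filtration \cite{Del} defines the virtual Poincar\'e polynomial
$$[X]=\sum_{i,j}(-1)^{i+j}\dim\operatorname{gr}^W_jH^i_c(X,\C)\,q^{j/2}.$$
It is multiplicative on products, additive on finite partitions into locally
closed subsets, and satisfies $[\C]=q$. Consequently it extends to
constructible sets, is preserved by bijective morphisms, and is multiplicative
in Zariski locally trivial fibrations (see \cite[Section 2]{Bri}). If every
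$H^i_c(X,\C)$ is pure of weight $i$, then $[X]=P(X,q)$.

An algebraic group is special if all its principal bundles are Zariski locally
trivial. General linear groups, unipotent groups and extensions of special
groups are special \cite{Ser}. So the group of units of any finite-dimensional
algebra is special. All the stabilizers used below are of this form.

\begin{lmm}\label{lmm:orbit}
Let a linear algebraic group $G$ act on a variety $X$, and let $H\subset G$ be
a special closed subgroup. Let $Y\subset X$ be a locally closed subset such
that, for $g\in G$ and $y\in Y$, we have $gy\in Y$ if and only if $g\in H$.
Then $[GY]/[G]=[Y]/[H]$.
\end{lmm}

\begin{proof}
Both $G$ and $G\times^HY$ are Zariski locally trivial over $G/H$, with fibres
$H$ and $Y$. The action maps $G\times^HY$ bijectively onto $GY$.
\end{proof}

In our applications some datum, for example a subspace, is attached
equivariantly to each point of $X$. Then $Y$ is the locus where the datum takes
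a given value, and $H$ is the stabilizer of that value. The next lemma is also
standard, cf.\ \cite[Section 2.2]{MozDT}.

\begin{lmm}\label{lmm:aut}
Let $N=\bigoplus_jN_j^{\oplus m_j}$ be a finite-dimensional module over a
$\C$-algebra, where the $N_j$ are indecomposable and pairwise non-isomorphic.
Then
$$[\End N]/[\Aut N]=\prod_j\ov{[\infty,m_j]}.$$
\end{lmm}

\begin{proof}
The quotient of $\End N$ by its radical is $\prod_j\End(\C^{m_j})$, and
$\Aut N$ is the preimage of $\prod_j\GL_{m_j}$. It remains to use
$[\GL_m]=q^{m^2}\prod_{k=1}^m(1-q^{-k})$.
\end{proof}

\section{Quiver varieties}\label{sec:quiver}

Let $\al\in Q_+$ and $\nu\in P_+$. Take $I$-graded vector spaces $V$, $W$ with
$\dim V_i=\al^i$ and $\dim W_i=\nu_i$, and put $G_\al=\prod_i\GL(V_i)$.
Subspaces are understood to be graded, and $\Hom$ and $\End$ of graded spaces
consist of the maps that preserve the grading. The double quiver $\ov\Ga$ has
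two opposite arrows $h$, $\bar h$ for each $h\in\Ga$, with signs $\eps(h)=1$
and $\eps(\bar h)=-1$. We put $\bar{\bar h}=h$.

Let $Z(\al,\nu)$ be the variety of triples
$$B=(B_h\colon V_{h'}\to V_{h''})_{h\in\ov\Ga},\qquad u\in\Hom(W,V),\qquad
v\in\Hom(V,W)$$
on which the moment map
$$\mu(B,u,v)=\sum_{h\in\ov\Ga}\eps(h)B_hB_{\bar h}+uv\ \in\End V$$
vanishes. A triple is stable if $\ker v$ contains no nonzero $B$-invariant
subspace. Let $Z^s(\al,\nu)\subset Z(\al,\nu)$ be the open set of stable
triples. The quiver variety is $\lM(\al,\nu)=Z^s(\al,\nu)/G_\al$. By its
construction \cite[Section 3]{Nak}, it is smooth, it is projective over the
affine quotient $Z(\al,\nu)/\!\!/G_\al$, and $Z^s(\al,\nu)$ is a principal
$G_\al$-bundle over it.

We use the following criterion \cite[Section 1.3]{HRV}. Let $\C^*$ act on a
smooth quasi-projective variety $X$ with a proper fixed locus, and suppose that
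$\lim_{t\to0}ty$ exists for all $y\in X$. Then every $H^i(X,\C)$ is pure of
weight $i$. By Poincar\'e duality, so is every $H^i_c(X,\C)$.

Rescaling $(B,u,v)$ contracts the affine quotient to a point. Since
$\lM(\al,\nu)$ is projective over this quotient, the criterion applies to it.
As $G_\al$ is special, we get
\begin{equation}\label{eq:pure}
P(\lM(\al,\nu),q)=[\lM(\al,\nu)]=[Z^s(\al,\nu)]/[G_\al].
\end{equation}

\section{Hausel's formula}\label{sec:hausel}

For $\nu\in P_+$, define
$$z(\nu)=\sum_{\al\in Q_+}q^{-d(\al,\nu)}\frac{[Z(\al,\nu)]}{[G_\al]}x^\al,\qquad
z^s(\nu)=\sum_{\al\in Q_+}q^{-d(\al,\nu)}\frac{[Z^s(\al,\nu)]}{[G_\al]}x^\al.$$
We first remove the stability condition.

\begin{lmm}\label{lmm:stab}
We have $z(\nu)=z(0)\,z^s(\nu)$.
\end{lmm}

\begin{proof}
Attach to each point of $Z(\al,\nu)$ the largest $B$-invariant subspace of
$\ker v$. Fix a splitting $V=V'\oplus V''$ with dimension vectors $\be$, $\ga$,
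and let $Y$ be the locus where this subspace is $V'$. Its points are the
triples
$$B_h=\begin{pmatrix}B'_h&C_h\\0&B''_h\end{pmatrix},\qquad
u=\begin{pmatrix}u'\\u''\end{pmatrix},\qquad
v=\begin{pmatrix}0&v''\end{pmatrix}$$
such that $B'\in Z(\be,0)$, $(B'',u'',v'')\in Z^s(\ga,\nu)$, and the
off-diagonal block
$$L(C,u')=\sum_{h\in\ov\Ga}\eps(h)(B'_hC_{\bar h}+C_hB''_{\bar h})+u'v''
\ \in\Hom(V'',V')$$
of $\mu$ is zero. The linear map $L$ is surjective. Indeed, for
$f\in\Hom(V',V'')$,
$$\tr\big(fL(C,u')\big)=\sum_{h\in\ov\Ga}\eps(h)
\tr\big((B''_{\bar h}f-fB'_{\bar h})C_h\big)+\tr(v''fu').$$
If this vanishes for all $(C,u')$, then the image of $f$ is a $B''$-invariant
subspace of $\ker v''$, and $f=0$ by stability.

Thus $Y$ is a vector bundle over $Z(\be,0)\times Z^s(\ga,\nu)$. With
$c=\sum_i\be^i\ga^i$, its rank is
$$\sum_{h\in\ov\Ga}\ga^{h'}\be^{h''}+(\nu,\be)-c=(\nu,\be)-(\be,\ga)+c.$$
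The stabilizer $H\subset G_\al$ of $V'$ has $[H]=q^c[G_\be][G_\ga]$, so
Lemma~\ref{lmm:orbit} gives
$$\frac{[Z(\al,\nu)]}{[G_\al]}=\sum_{\be+\ga=\al}q^{(\nu,\be)-(\be,\ga)}\,
\frac{[Z(\be,0)]}{[G_\be]}\,\frac{[Z^s(\ga,\nu)]}{[G_\ga]}.$$
The exponent equals $d(\al,\nu)-d(\be,0)-d(\ga,\nu)$, as required.
\end{proof}

Next we remove the moment map. Let $X(\al,\nu)$ be the variety of triples
$(A,u,f)$, where $A=(A_h)_{h\in\Ga}$ is a representation of $\Ga$ on $V$,
$u\in\Hom(W,V)$, and $f\in\End V$ satisfies $fu=0$ and $fA_h=A_hf$ for all
$h\in\Ga$.

\begin{lmm}\label{lmm:dual}
We have $[Z(\al,\nu)]=q^{d(\al,\nu)}[X(\al,\nu)]$.
\end{lmm}

\begin{proof}
Fix $u$ and $B_h=A_h$ for $h\in\Ga$. Then $\mu$ is a linear map of the
remaining variables $(B_{\bar h})_{h\in\Ga}$ and $v$. The dimension of its
source minus that of its target is $d(\al,\nu)$. Its kernel is the fibre of
$Z(\al,\nu)$ over $(A,u)$. The dual of its cokernel is the fibre of
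$X(\al,\nu)$ over $(A,u)$, because
$$\tr(f\mu)=\sum_{h\in\Ga}\tr\big((fA_h-A_hf)B_{\bar h}\big)+\tr(fuv).$$
So over each locus of pairs $(A,u)$ where this linear map has a given rank,
the two varieties are vector bundles whose ranks differ by $d(\al,\nu)$.
\end{proof}

Finally we put $f$ in Jordan form. Let $X^\times(\al)$ be the variety of pairs
$(A,f)$, where $A$ is a representation of $\Ga$ on $V$ and $f\in\Aut A$. Put
$$K=\sum_{\al\in Q_+}\frac{[X^\times(\al)]}{[G_\al]}x^\al.$$
This series has constant term $1$ and does not depend on $\nu$.

\begin{lmm}\label{lmm:jordan}
We have $z(\nu)=r(\nu,q)\,K$.
\end{lmm}

\begin{proof}
Let $X^0(\al,\nu)\subset X(\al,\nu)$ be the locus where $f$ is nilpotent. Each
point of $X(\al,\nu)$ determines a unique $f$-invariant splitting
$V=V'\oplus V''$ with $f$ nilpotent on $V'$ and invertible on $V''$. The maps
$A_h$ preserve both summands, and $u$ takes values in $V'$. So the locus with a
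given splitting, of dimension vectors $\be$ and $\ga$, is
$X^0(\be,\nu)\times X^\times(\ga)$. The stabilizer of the splitting is
$G_\be\times G_\ga$. By Lemmas~\ref{lmm:dual} and~\ref{lmm:orbit},
$$z(\nu)=K\sum_{\al\in Q_+}\frac{[X^0(\al,\nu)]}{[G_\al]}x^\al.$$

The $G_\al$-orbits of nilpotent $f\in\End V$ are indexed by $\tau\in\lP^I$ with
$|\tau|=\al$, where $\tau^i_k$ is the number of Jordan blocks of size at least
$k$ in $V_i$. The maps $V_i\to V_j$ commuting with $f$ form a space of
dimension $\sum_k\tau^i_k\tau^j_k$, since a pair of blocks of sizes $s$, $t$
contributes $\min(s,t)$. Hence the fibre $Y$ of $X^0(\al,\nu)$ over $f$ is a
vector space of dimension
$$(\nu,\tau_1)+\sum_{k\ge1}\sum_{h\in\Ga}\tau_k^{h'}\tau_k^{h''}.$$
The centralizer $H\subset G_\al$ of $f$ is the product of the automorphism
groups of the $\C[f]$-modules $V_i$, so Lemma~\ref{lmm:aut} gives
$$\frac1{[H]}=\prod_{k\ge1}q^{-\sum_i(\tau_k^i)^2}\,
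\ov{[\infty,\tau_k-\tau_{k+1}]}.$$
By Lemma~\ref{lmm:orbit}, the orbit of $f$ contributes
$[Y]/[H]=q^{(\nu,\tau_1)}\,\ov{w(\tau)}$ to $[X^0(\al,\nu)]/[G_\al]$. This is
the coefficient attached to $\tau$ in $r(\nu,q)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:hausel}]
By \eqref{eq:pure}, the left hand side is $z^s(\nu)$. By
Lemmas~\ref{lmm:stab} and~\ref{lmm:jordan}, this equals
$z(\nu)/z(0)=r(\nu,q)/r(0,q)$.
\end{proof}

\begin{rmr}\label{rmr:credit}
Lemma~\ref{lmm:stab} is an elementary case of wall-crossing for framed objects,
cf.\ \cite{MozWC}. A similar fibration appears in Lusztig's work on nilpotent
varieties \cite[Section 12]{Lus91}. Davison \cite{Dav} derives a cohomological
wall-crossing theorem for preprojective algebras from Donaldson--Thomas theory,
and this also leads to Hausel's formula. The duality in Lemma~\ref{lmm:dual} is
the one used in \cite{CBV}, and the series $z(0)$ is expressed through Kac
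polynomials in \cite[Theorem 5.1]{MozDT}. Splitting off the invertible part of
$f$ and cancelling it against the case $\nu=0$ is Hausel's idea \cite{Hau2},
which builds on \cite{FF}. The count by Jordan types is as in \cite{Hua,Hau2}.
\end{rmr}

\section{Factorization of fermionic forms}\label{sec:comb}

We add elements of $\lP^I$ as sequences: $(\sigma+\rho)_k=\sigma_k+\rho_k$.

\begin{prp}\label{prp:term}
Let $\nu\in P$, $\tau\in\lP^I$ and $p_k=\nu-\tau_1-\dots-\tau_k$. Then
\begin{equation}\label{eq:term}
\prod_{k\ge1}q^{T(\tau_k)}[p_k,\tau_k-\tau_{k+1}]
=\sum_{\substack{\sigma,\rho\in\lP^I\\ \sigma+\rho=\tau}}
q^{(\nu,\rho_1)}\,w(\sigma)\,\ov{w(\rho)}.
\end{equation}
\end{prp}

\begin{proof}
Lemma~\ref{lmm:binom}, applied at every vertex, gives
$$[p_k,\tau_k-\tau_{k+1}]=\sum_{a_k+b_k=\tau_k-\tau_{k+1}}
q^{(p_k,b_k)}\,[\infty,a_k]\,\ov{[\infty,b_k]},\qquad a_k,b_k\in Q_+.$$
A choice of $a_k$, $b_k$ for all $k$ is the same as a decomposition
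$\tau=\sigma+\rho$, with $\sigma_k=\sum_{l\ge k}a_l$ and
$\rho_k=\sum_{l\ge k}b_l$. Changing the order of summation, we find
$\sum_k(p_k,b_k)=(\nu,\rho_1)-\sum_k(\tau_k,\rho_k)$. So the exponent of $q$ in
front of $\prod_k[\infty,a_k]\ov{[\infty,b_k]}$ is
\[
(\nu,\rho_1)+\sum_{k\ge1}\big(T(\tau_k)-(\tau_k,\rho_k)\big)
=(\nu,\rho_1)+\sum_{k\ge1}\big(T(\sigma_k)-T(\rho_k)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr2}]
Multiply \eqref{eq:term} by $q^{-(\nu,\tau_1)}x^{|\tau|}$ and sum over $\tau$:
$$n(\nu,q)=\sum_{\sigma\in\lP^I}q^{-(\nu,\sigma_1)}w(\sigma)x^{|\sigma|}\cdot
\sum_{\rho\in\lP^I}\ov{w(\rho)}x^{|\rho|}=r(\nu,q^{-1})\,r(0,q).$$
This is \eqref{eq:factor}. Replacing $q$ by $q^{-1}$, we get
$r(\nu,q)=n(\nu,q^{-1})/r(0,q^{-1})$. Now substitute this into
\eqref{eq:hausel}.
\end{proof}

\begin{rmr}
Multiplying \eqref{eq:term} by $x^{|\tau|}y^{\tau_1}$ instead, with new
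variables $y_i$, and summing over $\tau$ gives the refined factorization
\cite[Theorem 7.4]{Moz}.
\end{rmr}

\section{Quivers of type ADE}\label{sec:ade}

Let $\Ga$ be of type ADE. By Gabriel's theorem \cite{Gab}, taking dimension
vectors is a bijection from the isomorphism classes of indecomposable
representations of $\Ga$ onto $\Delta_+$.

\begin{proof}[Proof of Theorem \ref{thr1}]
The isomorphism classes of representations $A$ of $\Ga$ are indexed by the
multiplicities $(m_\be)\in\N^{\Delta_+}$ of their indecomposable summands, and
there are finitely many in each dimension. The fibres of $X(\al,0)$ and
$X^\times(\al)$ over $A$ are $\End A$ and $\Aut A$, and the stabilizer of $A$
is $\Aut A$. Summing over the isomorphism classes and using
Lemmas~\ref{lmm:dual}, \ref{lmm:orbit} and~\ref{lmm:aut}, we get
\begin{align*}
z(0)&=\sum_A\frac{[\End A]}{[\Aut A]}x^{\dim A}
=\prod_{\be\in\Delta_+}\sum_{m\ge0}\ov{[\infty,m]}\,x^{m\be},\\
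K&=\sum_Ax^{\dim A}=\prod_{\be\in\Delta_+}(1-x^\be)^{-1}.
\end{align*}
Since $[0,m]=1$, Lemma~\ref{lmm:binom} with $n=0$ shows that
$z(0)\,\ov{z(0)}=K$. We have $\ov K=K$, and $z(0)=r(0,q)K$ by
Lemma~\ref{lmm:jordan}. Hence $r(0,q)\,r(0,q^{-1})=K^{-1}$, which is
\eqref{eq:ade}. Theorem~\ref{thr2} now reads
$$\sum_{\al\in Q_+}q^{-d(\al,\nu)}P(\lM(\al,\nu),q)\,x^\al
=K\sum_{\la\in P}n(\nu,\la,q^{-1})\,x^{\nu-\la}.$$
To finish, put $x^\al=e^{-\al}$, multiply by $e^\nu$, and use
$\ch M(\la)=e^\la\prod_{\be\in\Delta_+}(1-e^{-\be})^{-1}$.
\end{proof}

\end{document}
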